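\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[Weighted $p$-Laplacians with arbitrary labeled sets]{Weighted graph and nonlocal $p$-Laplacians with arbitrary labeled sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study semi-supervised learning with graph $p$-Laplacians weighted by $\dist(\cdot,\Gamma)^{-\beta}$, where $\Gamma$ is the labeled set and the data have dimension $d$. For every $\beta>d-p$ we prove a H\"older estimate at the labels that is independent of $\Gamma$ and holds down to the connectivity scale. We deduce that the nonlocal and local Dirichlet problems are well-posed for every closed set $\Gamma$, and that graph minimizers converge uniformly to their solutions, with one algebraic rate for all labeled sets. Our condition on the truncation of the weight is necessary and sufficient when $\beta<d$. For $p=2$, finitely many labels and $\beta>\frac{3d}2-2$, the nonlocal solution is recovered at the rate $\sqrt{\log n/n}$ in every dimension.
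\end{abstract}

\maketitle

\section{Introduction}

In semi-supervised learning one is given $n$ data points, a few of which carry labels, and the task is to label the rest. Laplace learning \cite{ZGL} does so by harmonic extension on a graph built from the data. When the labels are few, the extension is nearly constant, with a spike at each label \cite{NSZ}. For a graph of bandwidth $\eps$ and randomly placed labels, Calder, Slep\v cev and Thorpe \cite{CST} located this transition at a labeling rate of order $\eps^2$. Above it they proved uniform error bounds, provided $n\eps^{d+2}\gg\log n$.

Two remedies are well studied for a fixed finite labeled set $\Gamma$. The first is the graph $p$-Laplacian with $p>d$, which Slep\v cev and Thorpe \cite{ST} showed to be consistent when $n\eps^p\to0$. The second is to multiply the edge weights by $\dist(\cdot,\Gamma)^{-\beta}$. For $p=2$ and $\beta>d-2$, Calder and Slep\v cev \cite{CS} proved convergence of the minimizers in an $L^2$ sense, without a rate, and obtained an estimate near the labels by a barrier argument.

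Du and Scott \cite{DS} combined the two remedies and let the interaction horizon shrink near $\Gamma$, following the heterogeneous localization of \cite{TD}. When $\Gamma$ is a finite set or a Lipschitz piece of dimension $\ell$, and $d-\ell-p<\beta<d-\ell$, they proved that the nonlocal problem is well-posed and converges to a local one. For finite $\Gamma$ they also showed that the graph energy of a fixed function converges. They do not treat graph minimizers, and they leave open both rates of convergence and labeled sets such as a plane crossed by a segment.

These results fix the labeled set, or its distribution, in advance. In practice labels may be chosen after the data are seen, and they may cluster in any way. For the graph infinity Laplacian, Bungert, Calder and Roith \cite{BCR} obtained uniform rates for general closed labeled sets, by comparison with distance functions. That tool is specific to $p=\infty$. In the continuum, the linear theory of David, Feneuil and Mayboroda \cite{DFM} allows boundaries of mixed dimension, but it needs a doubling weight, corkscrew points and Harnack chains. For a general $\Gamma$ the weight $\dist(\cdot,\Gamma)^{-\beta}$ need not be integrable, and smooth labels need not have any extension of finite energy.

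The purpose of this paper is to show that no structure of $\Gamma$ is needed. Under the single condition $\beta>d-p$, we obtain well-posedness, continuity at the labels and uniform convergence with rates, for all $p\in(1,\infty)$ and with constants independent of $\Gamma$. The starting point is that a weighted Hardy inequality holds for every closed set in this range of $\beta$ \cite{Avk,Leh}. We prove a graph version of it and use it, in the spirit of \cite{Agm,Anc}, to absorb the nonintegrable part of the weight in a Caccioppoli inequality. This argument does not use pointwise consistency of the graph operator, which is why it reaches the connectivity scale and applies to data that do not lie on a manifold.

\subsection{The variational problem}

Let $X$ be a compact metric space of diameter one, with distance $|x-y|$, open balls $B(x,r)$ and a Borel probability measure $\mu$. Let $\Gamma\subset F\subset X$ be nonempty closed sets, $\delta\in(0,1)$ and $\tau\in[0,1]$. Define
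\[
\gamma=\dist(\cdot,\Gamma),\qquad \gamma^\tau=\max\{\gamma,\tau\},\qquad h=\delta\max\{\dist(\cdot,F),\tau\},\qquad \eps=\delta\tau .
\]
Thus $h$ is the horizon, $\tau$ truncates the weight, and $\eps$ is the smallest horizon. For $p\in(1,\infty)$ and $\Phi(t)=|t|^{p-2}t$, set
\[
k(x,y)=\frac{\rho(|x-y|/h(x))}{\gamma^\tau(x)^{\beta}\,h(x)^{d+p}},\qquad \bar k(x,y)=k(x,y)+k(y,x),
\]
with $k(x,y)=0$ if $h(x)=0$. Given a measure $\nu$, the energy and its operator are
\[
\cE(v)=\iint k(x,y)|v(x)-v(y)|^p\,d\nu\,d\nu,\qquad \cL v(x)=\int\bar k(x,y)\,\Phi(v(x)-v(y))\,d\nu(y).
\]
For a label function $g\in C(\Gamma)$ we consider three problems.

\begin{enumerate}
\item[(G)] \emph{The graph problem.} Here $\cX\subset X$ is a set of $n$ points, $\nu=\mu_n$ is its empirical measure, $\Gamma\subset\cX$ and $\tau>0$. Find $u_n:\cX\to\R$ minimizing $\cE$ subject to $u_n=g$ on $\Gamma$.
\item[(N)] \emph{The nonlocal problem.} Here $\nu=\mu$, $\tau=0$ and $F=\Gamma$. Find $u\in C(X)$ with $\cL u=0$ on $X\setminus\Gamma$ and $u=g$ on $\Gamma$.
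\item[(L)] \emph{The local problem.} Here $X=\overline\Omega$ for a bounded Lipschitz domain $\Omega\subset\R^d$, and $d\mu=\omega\,dx$ with $\omega$ positive and Lipschitz on $\overline\Omega$. Find $u\in C(X)$, of class $W^{1,p}$ away from $\Gamma$, with $u=g$ on $\Gamma$ and
\begin{equation}\label{eq:weak}
\int_\Omega\gamma^{-\beta}\omega^2|\nabla u|^{p-2}\nabla u\cdot\nabla\phi\,dx=0
\end{equation}
for all $\phi\in W^{1,p}(\Omega)$ that vanish near $\Gamma$.
\end{enumerate}
For $\beta\ge0$ and $F=\Gamma\cup\partial\Omega$, (G) is the discrete model of \cite{DS}, with the distance in place of its smoothed version. The choice $F=X$ gives the constant bandwidth $\eps$ used in \cite{CS,ST}.

\subsection{Assumptions on the data}

We always assume that, for some real $d\ge1$ and some constant $C_X$,
\begin{equation}\label{AX}\tag{$\mathrm A_X$}
\begin{gathered}
C_X^{-1}r^d\le\mu(B(x,r))\le C_Xr^d\quad\text{for all }x\in X,\ 0<r\le1,\\
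\text{and any }x,y\in X\text{ are joined by a curve of length at most }C_X|x-y|.
\end{gathered}
\end{equation}
In some statements we also assume the Poincar\'e inequality
\begin{equation}\label{AP}\tag{$\mathrm A_P$}
\int_{B(x,r)}|f-f_{B(x,r)}|^p\,d\mu\le C_Xr^p\int_{B(x,C_Xr)}(\Lip f)^p\,d\mu
\end{equation}
for Lipschitz $f$, where $\Lip f$ is the pointwise Lipschitz constant and $f_B$ the average over $B$. Both assumptions hold on closures of bounded Lipschitz domains and on compact connected Riemannian manifolds, for any measurable density bounded above and away from zero. The first also holds on fractals such as the Sierpi\'nski carpet.

We call $\cX$ \emph{$\theta$-uniform at scale $\ell$} if there is a Borel map $T:X\to\cX$ that fixes $\cX$ and satisfies
\[
|Tx-x|\le\theta\ell\quad(x\in X),\qquad |n\,\mu(T^{-1}\{y\})-1|\le\theta\quad(y\in\cX).
\]
In (G) we assume that
\begin{equation}\label{An}\tag{$\mathrm A_n$}
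\cX\text{ is $\tfrac1{32}$-uniform at scale }\eps,\qquad\text{and, if }p=d,\text{ that }n\eps^d\ge|\log\delta|^d .
\end{equation}
By Lemma~\ref{lem:sample}, an i.i.d.\ sample from $\mu$ is, with probability at least $1-n^{-2}$, $\theta$-uniform at scale $\ell$ for
\begin{equation}\label{eq:theta}
\theta=\Big(\frac{K\log n}{n\ell^d}\Big)^{1/(d+2)},
\end{equation}
provided $\theta\le\frac12$. So the first part of \eqref{An} holds once $n\eps^d\ge C\log n$, which is the connectivity scale. This event does not involve the labels. The labeled set may therefore depend on the sample in any way.

\subsection{Assumptions on the kernel and the scaling parameters}

The kernel $\rho:[0,\infty)\to[0,\infty)$ is Lipschitz and nonincreasing, with $\rho(\frac12)>0$ and $\rho(1)=0$. The exponents satisfy
\[
\sigma:=\beta+p-d>0,\qquad 0<\alpha<\frac{\sigma}{p-1}.
\]
We put $b=\beta$ if $\beta<d$, and otherwise let $b$ be any number in $(d-p,d)$. The \emph{resolution} of the graph problem is
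\begin{equation}\label{eq:rstar}
r_*=\max\Big\{\tau,\ \big(n\,\delta^p\tau^{p+b}\big)^{1/(b+p-d)}\Big\}.
\end{equation}
Constants $C,c,\delta_0>0$ depend only on $C_X,d,p,\beta,b,\alpha,\rho$, and on $\Omega,\omega$ in the setting of (L). We assume one of the following.
\begin{enumerate}
\item[(H1)] \eqref{AP} holds and $\delta\le\delta_0$, where $\delta_0\le\frac18$ is fixed in the proofs.
\item[(H2)] $F=\Gamma$ and $\delta\le\frac18$. In this case the constants may also depend on $\delta$.
\end{enumerate}
Problem (N) is always considered under (H2). Unless we say otherwise, constants do not depend on $n$, $\tau$, $\Gamma$, $F$ or $g$.

\subsection{Main results}

Write $[g]_\alpha=\sup|g(z)-g(z')|/|z-z'|^\alpha$, the supremum being over distinct points of the domain of $g$. We allow $\alpha>1$, which is useful when $\Gamma$ is finite.

\begin{theorem}\label{thm:wp}
For every nonempty closed $\Gamma\subset X$ and every $g\in C(\Gamma)$, each of {\rm(N)} and {\rm(L)} has exactly one solution. It satisfies
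\[
|u(x)-g(z)|\le C[g]_\alpha|x-z|^\alpha\qquad\text{for all }x\in X,\ z\in\Gamma .
\]
\end{theorem}

For (L), neither the condition $\beta>d-p$ nor the exponent $\sigma/(p-1)$ can be improved; see Remark~\ref{rem:sharp}. The same estimate holds on the graph above the resolution.

\begin{theorem}\label{thm:graph}
For every nonempty $\Gamma\subset\cX$, problem {\rm(G)} has exactly one solution, and
\[
|u_n(x)-g(z)|\le C[g]_\alpha\big(|x-z|+r_*\big)^\alpha\qquad\text{for all }x\in\cX,\ z\in\Gamma .
\]
\end{theorem}

If $\beta>d-1$ we may take $\alpha=1$. Choosing $z$ nearest to $x$ gives a bound on the prediction error.

\begin{corollary}\label{cor:pred}
Let $\beta>d-1$ and let $g$ be Lipschitz on $X$. For every nonempty $\Gamma\subset\cX$,
\[
|u_n(x)-g(x)|\le C[g]_1\big(\dist(x,\Gamma)+r_*\big)\qquad\text{for all }x\in\cX .
\]
\end{corollary}

For fixed $\delta$ and $n\eps^d\approx\log n$ we have $r_*\le n^{-1/d}(\log n)^C$. No method can improve on the term $\dist(x,\Gamma)$, since the functions $\pm\dist(\cdot,\Gamma)$ produce the same labels. Above the resolution, the bound is thus optimal up to a constant for every number and placement of labels.

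In the next theorem the graph problem has its own labeled set $\Gamma_n$, and $d_H$ denotes the Hausdorff distance.

\begin{theorem}\label{thm:conv}
Suppose $\alpha\le1$ and $g\in C^{0,\alpha}(X)$. Let $\Gamma\subset X$ be closed and $\Gamma_n\subset\cX$, both nonempty, and let $u_n$ solve {\rm(G)} with labeled set $\Gamma_n$.
\begin{enumerate}[1)]
\item Assume {\rm(H2)}, let $\cX$ be $\theta$-uniform at scale $1$, and let $u$ solve {\rm(N)}. Then
\[
\max_{\cX}|u_n-u|\le C[g]_\alpha\big(r_*+\theta+d_H(\Gamma_n,\Gamma)\big)^c .
\]
\item In the setting of {\rm(L)}, assume {\rm(H1)} with $F$ equal to $\Gamma_n$, $\Gamma_n\cup\partial\Omega$ or $\overline\Omega$. Let $\cX$ be $\theta$-uniform at scale $\eps$, and let $u$ solve {\rm(L)}. Then
\[
\max_{\cX}|u_n-u|\le C[g]_\alpha\big(r_*+\delta+\theta+d_H(\Gamma_n,\Gamma)\big)^c .
\]
\end{enumerate}
\end{theorem}

For example, take an i.i.d.\ sample, $\delta=n^{-a_1}$ and $\tau=n^{-a_2}$, with $a_1,a_2>0$ and
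\[
d(a_1+a_2)<1<pa_1+(p+b)a_2 .
\]
Such exponents exist because $p+b>d$. With $\Gamma=\Gamma_n$, the error in item 2) is then at most $C[g]_\alpha n^{-c}$, with high probability, for all $2^n-1$ labeled sets at once. The upper bound on $\tau$ contained in $r_*$ cannot be removed.

\begin{theorem}\label{thm:nec}
Consider a sequence of graph problems with $\tau_n\to0$, under {\rm(H1)}, or under {\rm(H2)} with $\delta$ fixed. Let $g\in C(X)$, and suppose that $\max_\cX|u_n-u|\to0$ for some $u\in C(X)$.
\begin{enumerate}[1)]
\item If $\Gamma_n$ consists of two points converging to $z_0,z_1$ with $g(z_0)\ne g(z_1)$, then $n\delta_n^p\tau_n^{p+\beta}\to0$.
\item If {\rm(H1)} holds, $g$ is not constant, and $\Gamma_n$ is a maximal $\tau_n$-separated subset of $\cX$, then $n\delta_n^p\tau_n^{p+d}\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $d-p<\beta<d$, which is the range of \cite{DS}, and let $\tau_n$ and the terms other than $r_*$ in Theorem~\ref{thm:conv} tend to zero. Then the minimizers converge uniformly for all labeled sets and all $g\in C^{0,\alpha}(X)$ if and only if $n\delta_n^p\tau_n^{p+\beta}\to0$. This condition is not needed for the convergence of the energy of a fixed function in \cite{DS}. For $\beta\ge d$ and under (H1), the necessary and the sufficient condition differ by an arbitrarily small power of $\tau_n$.
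\end{remark}

Finally, the nonlocal solution can be learned at a rate whose exponent does not depend on the dimension.

\begin{theorem}\label{thm:par}
Let $p=2$ and $\beta>\frac{3d}2-2$, and assume {\rm(H2)}. Fix a finite set $\Gamma$ and $g:\Gamma\to\R$, and let $\cX$ consist of $\Gamma$ and $n-|\Gamma|$ independent samples from $\mu$. Choose $\tau$ so that $n\eps^d=K_0\log n$, where $K_0$ is a sufficiently large constant. Then for large $n$, with probability at least $1-Cn^{-2}$, the solutions of {\rm(G)} and {\rm(N)} satisfy
\[
\max_\cX|u_n-u|\le C\sqrt{\frac{\log n}{n}} .
\]
Here $C$ may also depend on $\Gamma$, $g$ and $K_0$.
\end{theorem}

Rates of order $n^{-1/2}$ are known for graph Laplacians with a fixed smooth kernel \cite{vLBB}, but such kernels do not attain finitely many labels continuously. Theorem~\ref{thm:par} has both properties. Its constant does depend on $d$, and the graph has of the order of $n^2$ edges.

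\subsection{Organization of the paper}

Section~\ref{sec:ineq} contains the Poincar\'e and Hardy inequalities. In Section~\ref{sec:est} we prove the estimate near the labeled set and Theorem~\ref{thm:graph}. Theorem~\ref{thm:wp} is proved in Section~\ref{sec:cont}, and Theorems~\ref{thm:conv}, \ref{thm:nec} and \ref{thm:par} in Section~\ref{sec:conv}. Two lemmas on point clouds are deferred to the appendix.

\section{Weighted inequalities}\label{sec:ineq}

We treat the three problems together. In (G) and (N) set
\[
|Dv|^p(x)=\frac1{h(x)^{d+p}}\int\rho\Big(\frac{|x-y|}{h(x)}\Big)|v(x)-v(y)|^p\,d\nu(y).
\]
In (L) set $\nu=\mu$, $\tau=h=0$ and $|Dv|^p=c_\rho\,\omega|\nabla v|^p$, where $c_\rho=\int_{\R^d}\rho(|\zeta|)|\zeta_1|^p\,d\zeta$. We count (L) as a case of (H1). In (L), functions are $W^{1,p}$ away from $\Gamma$ and pointwise statements hold almost everywhere. In (G), functions are defined on $\cX$. We write
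\[
\cE(v;A)=\int_A(\gamma^\tau)^{-\beta}|Dv|^p\,d\nu,\qquad \cE(v)=\cE(v;X),
\]
where $\Gamma$ is omitted from the integral if $\tau=0$. Averages are taken with respect to $\nu$. Put $\kappa=n\eps^p\tau^\beta$ in (G), and $\kappa=r_*=0$ in (N) and (L). Since $b\le\beta$ and $\tau\le r_*$, we always have $\kappa\le r_*^\sigma$.

By \eqref{AX} and \eqref{An},
\begin{equation}\label{eq:vol}
cr^d\le\nu(B(x,r))\le Cr^d\qquad\text{for }x\in X,\quad \eps/16\le r\le1 .
\end{equation}
In particular $n\eps^d\ge c$ in (G). The function $h$ is $\delta$-Lipschitz, and $h\le\delta\gamma^\tau$. Hence $h$ and $\gamma^\tau$ take comparable values at any two points with $\bar k(x,y)\neq0$, and
\begin{equation}\label{eq:kernel}
c\,\mathbf 1_{\{|x-y|\le h(x)/2\}}\le\gamma^\tau(x)^\beta h(x)^{d+p}\,\bar k(x,y)\le C\,\mathbf 1_{\{|x-y|<2h(x)\}} .
\end{equation}

A \emph{pinned set} $P$ is the set $\Gamma$ in (G), and any set $\{\gamma<r\}$ with $r>0$ in (N) and (L). A bounded function $u$ is \emph{harmonic off $P$} if $\cL u=0$ at every point outside $P$ or, in (L), if \eqref{eq:weak} holds for all $\phi\in W^{1,p}(\Omega)$ vanishing on $P$. In (G) and (N) we use the identity
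\begin{equation}\label{eq:ibp}
\int\phi\,\cL u\,d\nu=\iint k(x,y)\,\Phi(u(x)-u(y))\,(\phi(x)-\phi(y))\,d\nu\,d\nu .
\end{equation}
It holds for every $\phi$ in (G), and for bounded $\phi$ vanishing on a pinned set in (N).

\subsection{Poincar\'e inequalities}

\begin{lemma}\label{lem:poincare}
Under {\rm(H1)} there is $\Lambda\ge1$, independent of $\delta\le\frac18$, such that
\[
\int_{B(x,r)}|v-v_{B(x,r)}|^p\,d\nu\le Cr^p\int_{B(x,\Lambda r)}|Dv|^p\,d\nu\qquad\text{whenever }r\ge h(x)/8 .
\]
Under {\rm(H2)} the inequality holds for $r=h(x)/8$, with $\Lambda=1$.
\end{lemma}

The proof is in the appendix. Let $c_0=1/(4\Lambda)$ under (H1), where we require $\delta_0\le c_0$, and let $c_0=\delta/8$ under (H2). Set $W_x=B(x,c_0\gamma^\tau(x))$. The weight is comparable to a constant on $B(x,\gamma^\tau(x)/4)$, so
\begin{equation}\label{eq:whitney}
\fint_{W_x}|v-v_{W_x}|^p\,d\nu\le C\gamma^\tau(x)^\sigma\,\cE\big(v;B(x,\gamma^\tau(x)/4)\big).
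\end{equation}
If $|x-y|\le c_0\gamma^\tau(x)/4$, then $W_x\cap W_y$ contains $B(x,c_0\gamma^\tau(x)/2)$. By \eqref{eq:vol} and \eqref{eq:whitney} we can then compare $v_{W_x}$ with $v_{W_y}$. Now suppose that $x$ and $y$ are joined by a curve of length at most $Mt$, on which $t/M\le\gamma^\tau\le Mt$. A number of such comparisons depending only on $M$ and $c_0$ gives
\begin{equation}\label{eq:chain}
|v_{W_x}-v_{W_y}|^p\le C(M)\,t^\sigma\,\cE(v;B(x,2Mt)).
\end{equation}

\subsection{A Hardy-type inequality}

For $t>0$ let $A_t=\{t\le\gamma^\tau<2t\}$. The term $\kappa$ below accounts for the fact that a label on the graph is a single vertex.

\begin{lemma}\label{lem:hardy}
If $v$ is bounded and vanishes on a pinned set, then
\[
\int_{A_t}|v|^p\,d\nu\le Ct^d(t^\sigma+\kappa)\,\cE(v)\qquad\text{for all }t>0 .
\]
\end{lemma}

\begin{proof}
We claim that, for every $x$ with $t=\gamma^\tau(x)>0$,
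\begin{equation}\label{eq:onepoint}
\fint_{W_x}|v|^p\,d\nu\le C(t^\sigma+\kappa)\,\cE_x,\qquad \cE_x:=\cE(v;B(x,Ct)).
\end{equation}
The lemma follows by summing over a maximal $c_0t/2$-separated subset of $A_t$, since the balls $B(x,Ct)$ then have bounded overlap. By \eqref{eq:whitney}, it suffices to estimate $|v_{W_x}|$.

Let $x_0=x$. As long as $\gamma(x_j)\ge2\tau$, follow a curve of length at most $C_X\gamma(x_j)$ from $x_j$ to a nearest point of $\Gamma$. Let $x_{j+1}$ be the first point on it at which $\gamma=\gamma(x_j)/2$. By \eqref{eq:chain},
\[
|v_{W_{x_j}}-v_{W_{x_{j+1}}}|\le C(2^{-j}t)^{\sigma/p}\cE_x^{1/p}.
\]
These bounds are summable because $\sigma>0$. In (N) and (L) we have $v_{W_{x_j}}=0$ for large $j$, which proves the claim.

In (G) we stop at a point with $\gamma<2\tau$ and apply \eqref{eq:chain} once more, along a curve to its nearest label $z$. This gives $|v_{W_x}-v_{W_z}|^p\le Ct^\sigma\cE_x$. Let $B=B(z,\eps/8)$. Since $v(z)=0$, $h(z)=\eps$ and $\nu(\{z\})=1/n$,
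\[
|v_B|^p\le\fint_B|v-v(z)|^p\,d\nu\le C\eps^p|Dv|^p(z)\le C\kappa\,\cE_x .
\]
Under (H2) we have $B=W_z$ and are done. Under (H1) we apply Lemma~\ref{lem:poincare} to the balls about $z$ with dyadic radii $r_j$ between $\eps/8$ and $c_0\tau$, and obtain
\[
|v_{W_z}-v_B|^p\le C\Big(\sum_jr_j^{(p-d)/p}\Big)^p\tau^\beta\cE_x .
\]
The $p$-th power of the sum is at most $C\tau^{p-d}$ if $p>d$. It is at most $C\eps^{p-d}\le Cn\eps^p$ if $p<d$, and at most $C|\log\delta|^p\le Cn\eps^p$ if $p=d$. In each case \eqref{eq:onepoint} follows.
\end{proof}

\section{Estimates near the labeled set}\label{sec:est}

\subsection{Comparison and energy estimates}

In (N), the equation at a point $x\notin\Gamma$ says that $u(x)$ is the unique zero of the strictly increasing function
\begin{equation}\label{eq:root}
s\mapsto\int\bar k(x,y)\,\Phi(s-u(y))\,d\mu(y).
\end{equation}

\begin{lemma}\label{lem:comp}
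If $u,u'$ are harmonic off $P$ and $u\le u'$ on $P$, then $u\le u'$. In {\rm(G)} one may take for $P$ any set containing $\Gamma$, and assume only $\cL u\le\cL u'$ off $P$.
\end{lemma}

\begin{proof}
Test both equations with $\phi=(u-u')_+$ and subtract. A nonzero increment of $\phi$ has the same sign as the corresponding increment of $u-u'$. Strict monotonicity therefore gives $\cE(\phi)=0$, and $\phi=0$ $\nu$-almost everywhere by Lemma~\ref{lem:hardy}. In (N), the description \eqref{eq:root} extends the inequality to every point.
\end{proof}

In the rest of this section $q\in(0,1]$ and $m=p-1+q$, and constants may depend on $q$. For a Lipschitz function $\eta$ let
\[
L_\eta(x)=\sup_{|y-x|\le2h(x)}\frac{|\eta(y)-\eta(x)|}{h(x)}\quad\text{in (G) and (N)},\qquad L_\eta=|\nabla\eta|\quad\text{in (L)}.
\]

\begin{lemma}\label{lem:cacc}
Let $u$ be harmonic off $P$, $\lambda\in\R$, $v=(u-\lambda)_+$ and $w=v^{m/p}$. If $\eta\ge0$ is Lipschitz and $\eta v=0$ on $P$, then $\cE(\eta w)$ is finite and
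\[
\cE(\eta w)\le C\int w^pL_\eta^p\,(\gamma^\tau)^{-\beta}\,d\nu .
\]
\end{lemma}

\begin{proof}
In (G) and (N) the energy is finite, because $\eta w$ is bounded and vanishes on $P$. We test with $\phi=\eta^pv^q$. Replacing $u$ by $v$ does not increase the integrand on the right of \eqref{eq:ibp}. Consider a pair with $v(x)\ge v(y)$ and $v(x)>0$. Write $v(y)=(1-s)v(x)$ and $\Delta=|\eta(x)-\eta(y)|$. We use
\[
1-(1-s)^q\ge qs,\qquad \eta(x)^p-\eta(y)^p\ge-p\,\eta(y)^{p-1}\Delta,
\]
and then Young's inequality, to get
\begin{align*}
\Phi(v(x)-v(y))(\phi(x)-\phi(y))&\ge w(x)^p\big(q\,\eta(y)^ps^p-p\,\eta(y)^{p-1}s^{p-1}\Delta\big)\\
&\ge w(x)^p\big(\tfrac q2\eta(y)^ps^p-C\Delta^p\big).
\end{align*}
Since $m\le p$, we have $0\le w(x)-w(y)\le s\,w(x)$, and so $|\eta w(x)-\eta w(y)|\le w(x)(\Delta+s\,\eta(y))$. Thus, for every pair, the integrand in \eqref{eq:ibp} is at least
\[
k(x,y)\Big(c\,|\eta w(x)-\eta w(y)|^p-C\big(w(x)^p+w(y)^p\big)\Delta^p\Big).
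\]
We integrate and use \eqref{eq:vol} and \eqref{eq:kernel}.

In (L) we test with $\eta^p((v+s)^q-s^q)$, where $s>0$. Young's inequality gives
\[
\int\eta^p(v+s)^{q-1}|\nabla v|^p\gamma^{-\beta}\,dx\le C\int_{\{\eta v>0\}}(v+s)^m|\nabla\eta|^p\gamma^{-\beta}\,dx .
\]
The weight is bounded on $\{\eta v>0\}$, and the lemma follows as $s\to0$.
\end{proof}

The next proof uses a level iteration of the kind introduced in \cite{KM}, which we stop at the scale of the horizon.

\begin{lemma}\label{lem:sup}
Let $u$ be harmonic off $P$ and $v=(u-\lambda)_+$. Let $r>0$ satisfy $2h(x)\le r\le\gamma^\tau(x)/2$, and suppose $v=0$ on $P\cap B(x,r)$. If, under {\rm(H1)}, $\delta_0$ is small enough in terms of $q$, then
\[
v(x)^m\le C\fint_{B(x,r)}v^m\,d\nu .
\]
\end{lemma}

\begin{proof}
\underline{Step 1:} Consider (G) or (N). If $v(x)>0$, then $x\notin P$ and
\[
0=\cL u(x)\ge\int\bar k(x,y)\,\Phi(v(x)-v(y))\,d\nu(y).
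\]
For $s,s'\ge0$ we have $\Phi(s-s')\ge cs^{p-1}-C(s')^{p-1}$. By \eqref{eq:vol}, \eqref{eq:kernel} and Jensen's inequality,
\begin{equation}\label{eq:onestep}
v(x)^m\le C\fint_{B(x,2h(x))}v^m\,d\nu .
\end{equation}
This proves the lemma whenever $r\le Ch(x)$, and in particular under (H2).

\underline{Step 2:} Assume (H1). Let $\vartheta>0$ be small and $M$ large, both to be chosen, and let $\delta_0\le\vartheta$. Define
\[
r_j=4^{-j}r,\quad B_j=B(x,r_j),\quad \lambda_0=\lambda,\quad a_j^m=\fint_{B_j}(u-\lambda_j)_+^m\,d\nu,\quad \lambda_{j+1}=\lambda_j+Ma_j .
\]
We show that $a_{j+1}\le a_j/2$ as long as $h(x)\le s:=\vartheta r_j$. In that case $h\le2s$ on $B_j$. Let $w=(u-\lambda_{j+1})_+^{m/p}$. Chebyshev's inequality gives $\nu(B_j\cap\{w>0\})\le M^{-m}\nu(B_j)$. If $M$ is large in terms of $\vartheta$, then $w$ vanishes on half of each ball $B(y,s)$ with $y\in B_{j+1}$.

Let $\eta$ be a $4/r_j$-Lipschitz cutoff, equal to one on $B(x,r_j/2)$ and to zero outside $B(x,3r_j/4)$. For small $\vartheta$ we have $L_\eta\le8r_j^{-1}\mathbf 1_{B_j}$. Apply Lemma~\ref{lem:poincare} to $\eta w$ on the balls $B(y,s)$, with $y$ in a maximal $s$-separated subset of $B_{j+1}$, and sum. Then apply Lemma~\ref{lem:cacc}. As the weight is comparable to a constant on $B_0$, we get
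\[
\int_{B_{j+1}}w^p\,d\nu\le Cs^p\int_{B_j}|D(\eta w)|^p\,d\nu\le C\vartheta^p\int_{B_j}w^p\,d\nu .
\]
Hence $a_{j+1}^m\le C\vartheta^pa_j^m$, with $C$ independent of $\vartheta$ and $M$. We fix $\vartheta$ so that $a_{j+1}\le a_j/2$. It follows that $\lambda_j\le\lambda+2Ma_0$ throughout the iteration.

In (L) the iteration does not stop, and $u(x)\le\lim\lambda_j$ at each Lebesgue point. In (G) let $J$ be the first index with $\vartheta r_J<h(x)$. Then $2h(x)\le r_J\le h(x)/\vartheta$, and \eqref{eq:onestep} at the level $\lambda_J$ gives $u(x)\le\lambda_J+Ca_J\le\lambda+Ca_0$.
\end{proof}

\subsection{The decay estimate}

Fix $q\in(0,1]$ so small that $\alpha':=\sigma/m>\alpha$. Fix $\delta_0$ so that Lemma~\ref{lem:sup} holds for this $q$ and for $q=1$. The following proposition is the main estimate of the paper.

\begin{proposition}\label{prop:decay}
Let $u$ be harmonic off $P$, let $z\in\Gamma$, and suppose $u\le\lambda$ on $P\cap B(z,R)$. Then for $s>0$ with $r_*\le s\le R$,
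\[
\sup_{B(z,s)}(u-\lambda)_+\le C\Big(\frac sR\Big)^{\alpha'}\sup_{B(z,2R)}(u-\lambda)_+ .
\]
\end{proposition}

\begin{proof}
We may assume that $s\le R/4$ and that $v=(u-\lambda)_+\le1$ on $B(z,2R)$. Let $w=v^{m/p}$. Choose $a$ with $0<a<\min\{1,(d-b)/p\}$, and then $N\ge2$ with $a(N-1)p\ge\beta$. For a constant $M\ge1$ to be chosen, define
\[
\psi(x)=\Big(1-\frac{|x-z|}R\Big)_+,\qquad \eta=\psi^N,\qquad \xi(x)=\Big(\frac{M\gamma^\tau(x)}R\Big)^a .
\]
Since $h(x)\le\delta\max\{|x-z|,\tau\}$ and $\tau\le R$, the function $L_\eta$ vanishes outside $B(z,2R)$. In that ball $\gamma^\tau\le2R$, so $2h/R\le\gamma^\tau/(2R)\le\xi$. Therefore
\[
L_\eta\le CR^{-1}(\psi+\xi)^{N-1},
\]
with $C$ independent of $M$. We split the integral in Lemma~\ref{lem:cacc} according to the set $G=\{\psi\ge\xi\}$.

Outside $G$ we have $L_\eta\le CR^{-1}\xi^{N-1}$. By the choice of $N$, this factor cancels the singularity of the weight:
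\[
\int_{X\setminus G}w^pL_\eta^p(\gamma^\tau)^{-\beta}\,d\nu\le C(M)\,R^{-p-\beta}\,\nu(B(z,2R))\le C(M)\,R^{-\sigma}.
\]
On $G$ we have $L_\eta\le C\eta/(R\xi)$ and $\gamma^\tau\le R/M$. The function $\eta w$ vanishes on $P$, so Lemma~\ref{lem:hardy} gives
\[
\int_Gw^pL_\eta^p(\gamma^\tau)^{-\beta}\,d\nu\le C\,\cE(\eta w)\sum_t\Big(\frac{Mt}R\Big)^{-ap}\,\frac{t^p+\kappa\,t^{d-\beta}}{R^p},
\]
where the sum runs over $t=2^{-j}R/M$ with $j\ge0$ and $t>\tau/2$. For these $t$, \eqref{eq:rstar} yields
\[
\kappa\,t^{d-\beta}\le Cr_*^{b+p-d}\,t^{d-b}\le CR^p(t/R)^{d-b}.
\]
By the choice of $a$, the sum is at most $C(M^{-p}+M^{b-d})$. We fix $M$ so large that the integral over $G$ is absorbed in the left side of Lemma~\ref{lem:cacc}. This leaves
\[
\cE(\eta w)\le CR^{-\sigma}.
\]

Now let $x\in B(z,s)\setminus P$ and $t=\gamma^\tau(x)\le s$. The ball $B(x,t/2)$ lies in $A_{t/2}\cup A_t$ and in $B(z,R/2)$, where $\eta\ge2^{-N}$. By Lemmas~\ref{lem:sup} and \ref{lem:hardy},
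\[
v(x)^m\le C\fint_{B(x,t/2)}(\eta w)^p\,d\nu\le C(t^\sigma+\kappa)R^{-\sigma}\le C(s/R)^\sigma .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:holder}
Let $u$ be harmonic off $P$, $z\in\Gamma$ and $\lambda\in\R$. Let $s_0>0$ with $s_0\ge r_*$. If $|u(x)-\lambda|\le H(|x-z|+s_0)^\alpha$ on $P$, then $|u(x)-\lambda|\le CH(|x-z|+s_0)^\alpha$ everywhere.
\end{corollary}

\begin{proof}
Let $M(R)=\sup_{B(z,R)}|u-\lambda|$. By Lemma~\ref{lem:comp}, $M(R)\le H(1+s_0)^\alpha$, so we may assume $s_0\le1$. Proposition~\ref{prop:decay}, applied to $\pm u$ with the radius $R/2$, gives
\[
M(\vartheta R)\le H(2R)^\alpha+C\vartheta^{\alpha'}M(R)\qquad\text{if }\vartheta\le\tfrac12\text{ and }\vartheta R\ge s_0 .
\]
Fix $\vartheta$ with $C\vartheta^{\alpha'}\le\vartheta^\alpha/2$ and iterate from $R=2$. We obtain $M(R)\le CHR^\alpha$ for all $R\ge s_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
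Truncating a function to the interval $[\min g,\max g]$ does not increase its energy, so a minimizer exists. It is harmonic off $\Gamma$, and unique by Lemma~\ref{lem:comp}. Apply Corollary~\ref{cor:holder} with $\lambda=g(z)$ and $s_0=r_*$.
\end{proof}

\section{The continuum problems}\label{sec:cont}

Bounded solutions of the equations are continuous away from $\Gamma$. In (N) this holds because the function \eqref{eq:root} depends continuously on $x$. In (L), a solution is a quasiminimizer of the $p$-Dirichlet integral on $B(x,\gamma(x)/2)\subset\overline\Omega$, with a constant independent of $x$ and $\Gamma$. Quasiminimizers on a doubling space with a Poincar\'e inequality are locally H\"older continuous, with scale invariant bounds \cite{KS}. Applied in the space $\overline\Omega$, this gives $\alpha_0>0$ such that
\begin{equation}\label{eq:dg}
|u(x)-u(y)|\le C\|u\|_\infty\big(|x-y|/\gamma(x)\big)^{\alpha_0}\qquad\text{for }x\in\overline\Omega\setminus\Gamma,\ y\in\overline\Omega .
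\end{equation}

Uniform limits of solutions are solutions. In (N) this is immediate. In (L), Lemma~\ref{lem:cacc} bounds the gradients in $L^p$ away from $\Gamma$. Testing the difference of the equations for $u_i$ and $u_j$ with $\chi(u_i-u_j)$, where $\chi$ is a cutoff vanishing near $\Gamma$, then shows that the gradients converge in $L^p$ away from $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Let $u,u'$ be solutions with labels $g,g'$. Apply Lemma~\ref{lem:comp} with $P=\{\gamma<r\}$ and let $r\to0$. By continuity,
\begin{equation}\label{eq:contr}
\|u-u'\|_\infty\le\max_\Gamma|g-g'| .
\end{equation}
This gives uniqueness. It also reduces existence to the case in which $g$ is a Lipschitz function on $X$.

For such $g$ and $r>0$, minimize $\cE(\,\cdot\,;\{\gamma>r/2\})$ among functions equal to $g$ on $\{\gamma<r\}$. By truncation and the direct method, in $L^p(\mu)$ for (N) and in $W^{1,p}(\Omega)$ for (L), there is a minimizer $u^r$ with values in $[\min g,\max g]$. It is harmonic off $\{\gamma<r\}$, in (N) after a change on a null set by means of \eqref{eq:root}. Let $\alpha_1=\min\{\alpha,1\}$. Corollary~\ref{cor:holder}, with $s_0\to0$, gives
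\[
|u^r(x)-g(z)|\le C[g]_1|x-z|^{\alpha_1}\qquad(x\in X,\ z\in\Gamma),
\]
uniformly in $r$. So for $r'<r$ we have $|u^r-u^{r'}|\le C[g]_1r^{\alpha_1}$ on $\{\gamma<r\}$, and then everywhere by Lemma~\ref{lem:comp}. Hence $u^r$ converges uniformly as $r\to0$. The limit satisfies the equation off $\Gamma$, and by the last display it is continuous at $\Gamma$ and equals $g$ there.

Finally, let $u$ be the solution for some $g$ with $0<[g]_\alpha<\infty$, and let $s_0>0$. Since $u$ is uniformly continuous, there is $r>0$ such that
\[
|u(x)-g(z)|\le2[g]_\alpha(|x-z|+s_0)^\alpha\qquad\text{for }\gamma(x)<r,\ z\in\Gamma .
\]
Apply Corollary~\ref{cor:holder} and let $s_0\to0$. If $[g]_\alpha=0$, then $u$ is constant.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\Omega$ be a ball centered at $0$, with constant density. Take $\Gamma=\{0\}\cup\partial\Omega$, $g(0)=0$ and $g=1$ on $\partial\Omega$. The solution of (L) is radial by uniqueness, so near $0$ it is a positive multiple of $|x|^{\sigma/(p-1)}$. Thus the exponent is optimal.

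If $\beta\le d-p$ and $\Gamma$ is finite, logarithmic cutoffs $\eta$ around $\Gamma$ make $\int|\nabla\eta|^p\gamma^{-\beta}\,dx$ arbitrarily small. Lemma~\ref{lem:cacc}, whose proof does not use $\sigma>0$, then forces every solution of (L) to be constant.
\end{remark}

\begin{remark}
If $\Gamma$ is finite, we can extend $g$ so that it is constant near each label. Lower semicontinuity along $u^r$ then gives $\cE(u)\le\cE(v)$ for every $v$ that equals $g(z)$ near each $z\in\Gamma$. In this sense our solution is an energy minimizer, which is how the continuum problems are posed in \cite{CS,DS}.
\end{remark}

\section{Discrete-to-continuum convergence}\label{sec:conv}

In both parts of Theorem~\ref{thm:conv} we normalize $[g]_\alpha\le1$ and $0\le g\le1$, so that $0\le u,u_n\le1$. Let $e$ be the sum in parentheses in the statement. We may assume that $e$ is small. It suffices to bound $u_n-u$ from above, since $g$ can be replaced by $1-g$. We write $\gamma=\dist(\cdot,\Gamma)$ and $\gamma_n=\dist(\cdot,\Gamma_n)$, so that $|\gamma-\gamma_n|\le e$.

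Let $r=e^{c_1}$, where $c_1>0$ is small and is fixed at the end. By $O_*$ we denote any quantity bounded in absolute value by $Cr^{-C}e^{c}$, with $C$ and $c$ independent of $c_1$. By Theorems~\ref{thm:wp} and \ref{thm:graph},
\begin{equation}\label{eq:near}
|u-g|\le Cr^\alpha\ \text{ on }\{\gamma\le4r\},\qquad |u_n-g|\le Cr^\alpha\ \text{ on }\cX\cap\{\gamma\le4r\}.
\end{equation}
In each case we prove that
\begin{equation}\label{eq:goal}
u_n-u\le Cr^\alpha+O_*\quad\text{on }\cX .
\end{equation}
The theorem then follows by taking $c_1$ small enough.

\subsection{The nonlocal limit}

\begin{proof}[Proof of Theorem~\ref{thm:conv}, item 1)]
Let $T$ be the map at scale $1$ and $U=u_n\circ T$. Here $k$, $\cL$ and $\cE$ refer to (N), and $k_n$ is the kernel of (G). By \eqref{eq:near} there is $\lambda\le Cr^\alpha$ such that $\phi=(U-u-\lambda)_+$ vanishes on $\{\gamma\le2r\}$.

Suppose $\gamma(x)>2r$. Then $Tx\notin\Gamma_n$, and the truncation $\tau$ is inactive at $Tx$ and at its neighbors. Since $\rho$ is Lipschitz, $|\bar k_n(Tx,Ty)-\bar k(x,y)|\le Cr^{-C}e$ for all $y$. The graph equation at $Tx$, together with the bound on $\mu(T^{-1}\{y\})$, gives
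\begin{equation}\label{eq:resid}
\cL U(x)=O_*\qquad\text{for }\gamma(x)>2r .
\end{equation}
For $s,s'$ in a bounded interval we have $|\Phi(s)-\Phi(s')|\ge c|s-s'|^{\max\{1,p-1\}}$. The increments of $\phi$ have the sign of those of $U-u$ and are no larger in absolute value. So \eqref{eq:ibp} and \eqref{eq:resid} give
\[
\iint k(x,y)|\phi(x)-\phi(y)|^{\max\{2,p\}}\,d\mu\,d\mu\le C\int\phi\,(\cL U-\cL u)\,d\mu=O_* .
\]
On the pairs that contribute we have $k\le Cr^{-C}$. Hence $\cE(\phi)=O_*$ by H\"older's inequality, and $\int\phi^p\,d\mu=O_*$ by Lemma~\ref{lem:hardy}, summed over dyadic $t$.

Let $\phi(x)>0$. Then $U(x)-U(y)\ge u(x)-u(y)+\phi(x)-\phi(y)$ for all $y$. We also have $\int\bar k(x,y)\,d\mu(y)\ge c$. Therefore
\[
O_*=\cL U(x)-\cL u(x)\ge c\,\phi(x)^{\max\{1,p-1\}}-Cr^{-C}\int\phi^{\min\{1,p-1\}}\,d\mu .
\]
Thus $\sup\phi=O_*$. Since $T$ fixes $\cX$, this is \eqref{eq:goal}.
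\end{proof}

\subsection{The local limit}

We compare energies by transport and mollification, as in \cite{GTS,Pon}. The total energies may be infinite, so we work with a weight that is cut off near $\Gamma$. Let $T$ be the map at scale $\eps$, and let $D$ refer to the graph. Set
\[
s=e^{1/(p+2)},\qquad t=s^{1/2},
\]
and take $c_1<1/(2p+4)$, so that $h\le e\ll s\ll t\ll r$. Lemma~\ref{lem:cacc}, with $q=1$, gives
\begin{equation}\label{eq:ebound}
\int_{\{\gamma\ge r/16\}}|\nabla u|^p\,dx+\int_{\{\gamma\ge r/16\}}|Du_n|^p\,d\mu_n\le Cr^{-C}.
\end{equation}

Patching the inward directions of the Lipschitz charts with a partition of unity gives a field $V\in C_c^\infty(\R^d;\R^d)$ with $B(x+tV(x),2t)\subset\Omega$ for all $x\in\overline\Omega$ and all small $t$. Here and in the convolutions below, balls are taken in $\R^d$. The map $\Theta=\mathrm{Id}+tV$ is a diffeomorphism of $\R^d$ with $|\nabla\Theta-I|\le Ct$. Let $\varphi_s$ be a standard mollifier of radius $s$. For a bounded function $f$ on $\Omega$, extended by zero, define
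\[
Sf=(f*\varphi_s)\circ\Theta .
\]
Then $|\nabla^jSf|\le Cs^{-j}\|f\|_\infty$ on $\R^d$ for $j=1,2$. For $x\in\overline\Omega$, the value $Sf(x)$ is an average of $f$ over $\Omega\cap B(x,Ct)$.

Let $\chi$ be a $4/r$-Lipschitz cutoff, equal to zero on $\{\gamma\le r/4\}$ and to one on $\{\gamma\ge r/2\}$. Put $a=\chi\gamma^{-\beta}$ and $a_n=\chi\gamma_n^{-\beta}$, and define
\[
E(f)=c_\rho\int_\Omega a\,\omega^2|\nabla f|^p\,dx,\qquad E_n(f)=\int a_n|Df|^p\,d\mu_n .
\]
We have $a-a_n=O_*$, and $a$ changes by $O_*$ under displacements of size $Ct$. We say that a function $f$ on $\cX$ is \emph{tame} if $\int_{\{\gamma\ge r/8\}}|Df|^p\,d\mu_n\le Cr^{-C}$.

\begin{lemma}\label{lem:energy}
\begin{enumerate}[1)]
\item The function $Su$ is tame, and $E_n(Su)\le E(u)+O_*$.
\item If $f:\cX\to[0,1]$ is tame, then $E(S(f\circ T))\le E_n(f)+O_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1), let $f=Su$, $x\in\Omega$ and $h=h(Tx)$. Then
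\[
|Df|^p(Tx)\le\frac{1+C\theta}{h^{d+p}}\int_\Omega\rho\Big(\frac{|Tx-Ty|}h\Big)|f(Tx)-f(Ty)|^p\,\omega(y)\,dy .
\]
Only points with $|y-x|\le2h$ contribute, and $T$ moves points by at most $\theta h$. For such $y$, Taylor's formula gives $|f(Ty)-f(Tx)-\nabla f(x)\cdot(y-x)|\le Ches^{-2}$. Since $\rho$ and $\omega$ are Lipschitz and $es^{-p-1}=s$,
\[
|Df|^p(Tx)\le c_\rho\,\omega(x)|\nabla f(x)|^p+Cs .
\]
If $\gamma(x)\ge r/10$, Jensen's inequality gives $|\nabla f(x)|^p\le(1+Ct)(|\nabla u|^p*\varphi_s)(\Theta x)$. We integrate these two bounds in $x$, change variables by $\Theta$, and use \eqref{eq:ebound}. With the weight $\mathbf 1_{\{\gamma(Tx)\ge r/8\}}$ this shows that $f$ is tame. With the weight $a_n(Tx)$ it gives the energy bound.

For item 2), let $W=f\circ T$ and $W_s=W*\varphi_s$. Fix $x\in\Theta(\Omega)$ with $\gamma(x)\ge r/6$, and put $h=h(x)$. Either $F=\overline\Omega$ and the horizon is constant, or $\dist(x,F)\ge2t$. In both cases $|h(Ty)/h-1|\le Cs/t=Ct$ for $y\in B(x,s)$. For such $y$ and $|\zeta|\le1$ we have $y+h\zeta\in\Omega$ and
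\[
|Ty-T(y+h\zeta)|\le(|\zeta|+Ct)\,h(Ty).
\]
Let $\tilde\rho=\rho(\cdot+Ct)$. By Jensen's inequality and the monotonicity of $\rho$,
\begin{align*}
\int\tilde\rho(|\zeta|)\frac{|W_s(x+h\zeta)-W_s(x)|^p}{h^p}\,d\zeta
&\le\iint\varphi_s(x-y)\,\tilde\rho(|\zeta|)\frac{|W(y+h\zeta)-W(y)|^p}{h^p}\,d\zeta\,dy\\
&\le\frac{1+Ct}{\omega(x)^2}\int\varphi_s(x-y)\,|Df|^p(Ty)\,d\mu(y).
\end{align*}
By Taylor's formula the left side is at least $(1-Ct)c_\rho|\nabla W_s(x)|^p-Cs$. We multiply by $\omega(x)^2a(\Theta^{-1}x)$ and integrate over $x\in\Theta(\Omega)$. In the integrand $a(\Theta^{-1}x)=a_n(Ty)+O_*$ and $\gamma(Ty)\ge r/8$. As $f$ is tame, all errors are $O_*$, and a change of variables by $\Theta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}, item 2)]
\underline{Step 1:} Let $\tilde u=Su$. By \eqref{eq:dg}, $\tilde u-u=O_*$ on $\{\gamma\ge r/8\}$. By \eqref{eq:near} there is $\lambda\le Cr^\alpha$ such that
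\[
\phi=(u_n-\tilde u-\lambda)_+
\]
vanishes on $\cX\cap\{\gamma\le2r\}$, a set that contains $\Gamma_n$. So $u_n-\phi=\min\{u_n,\tilde u+\lambda\}$ is admissible in (G). Its energy density agrees with that of $u_n$ on $\{\gamma\le r\}$, and elsewhere $a_n$ is the weight of (G). Minimality therefore gives $E_n(u_n)\le E_n(u_n-\phi)$.

Let $f=\tilde u+\phi=\max\{u_n-\lambda,\tilde u\}$. By convexity of $|\cdot|^p$,
\[
|D(u_n-\phi)|^p+|Df|^p\le|Du_n|^p+|D\tilde u|^p .
\]
Hence $f$ is tame and $E_n(f)\le E_n(\tilde u)$. By Lemma~\ref{lem:energy}, the function $\hat f=S(f\circ T)$ satisfies
\begin{equation}\label{eq:almostmin}
E(\hat f)\le E(u)+O_* .
\end{equation}
Let $\hat\phi=S(\phi\circ T)$, which vanishes on $\{\gamma\le r\}$. By \eqref{eq:dg},
\begin{equation}\label{eq:split}
|\hat f-u-\hat\phi|\le\lambda'\quad\text{on }\{\gamma\ge r/4\},\qquad\text{where }\lambda'=O_* .
\end{equation}

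\underline{Step 2:} Test \eqref{eq:weak} with $\chi(\hat f-u)$. Since $|\hat f-u|\le\lambda'$ wherever $\nabla\chi\ne0$, the bound \eqref{eq:ebound} gives
\[
\int a\,\omega^2|\nabla u|^{p-2}\nabla u\cdot\nabla(\hat f-u)\,dx=O_* .
\]
We combine this with \eqref{eq:almostmin} and the inequality
\[
|\xi'|^p-|\xi|^p-p|\xi|^{p-2}\xi\cdot(\xi'-\xi)\ge c(|\xi|+|\xi'|)^{p-2}|\xi'-\xi|^2 .
\]
If $p<2$ we also use H\"older's inequality and $E(u)+E(\hat f)\le Cr^{-C}$. The result is
\[
\int_{\{\gamma\ge r/2\}}|\nabla(\hat f-u)|^p\,dx=O_* .
\]
By \eqref{eq:split}, the function $(\hat f-u-\lambda')_+$ vanishes on $\{r/4\le\gamma\le r\}$. Redefine it to be zero on $\{\gamma\le r\}$, a set of measure at least $cr^d$. It then belongs to $W^{1,p}(\Omega)$, and by the Poincar\'e inequality its $L^p$ norm is $O_*$. It is bounded below by $\hat\phi-2\lambda'$, so $\int_\Omega\hat\phi\,dx=O_*$.

The set $\Theta(\Omega)$ contains all of $\Omega$ except a boundary layer of width $Ct$, and such a layer has measure at most $Ct$. Since $0\le\phi\le1$, we conclude that, for some $c_2\in(0,\frac12)$,
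\[
\int\phi^p\,d\mu_n\le C\int_\Omega\hat\phi\,dx+Ct\le Cr^{-C}e^{c_2}.
\]

\underline{Step 3:} By \eqref{eq:near}, it remains to prove \eqref{eq:goal} at a vertex $x$ with $\gamma(x)>2r$. Let $R=e^{c_2/(2d)}$. For small $c_1$ we have $2h(x)\le R\le r/2$. By \eqref{eq:dg}, $\tilde u\le u(x)+\lambda''$ on $B(x,R)$, where $\lambda''=O_*$. So $(u_n-u(x)-\lambda-\lambda'')_+\le\phi$ on this ball. Lemma~\ref{lem:sup} with $q=1$ now gives
\[
(u_n(x)-u(x)-\lambda-\lambda'')_+^p\le CR^{-d}\int\phi^p\,d\mu_n=O_* .\qedhere
\]
\end{proof}

\subsection{Necessity of the scaling law}

From now on $\cE$ and $\cL$ refer to the graph.

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Since $u_n$ converges uniformly to a continuous function and $\eps_n\to0$, the differences $u_n(y)-u_n(z)$ with $|y-z|\le2\eps_n$ tend to zero uniformly. By \eqref{eq:ibp} and \eqref{eq:kernel},
\begin{equation}\label{eq:flux}
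\cE(u_n)=\frac1n\sum_{z\in\Gamma_n}g(z)\,\cL u_n(z)=o\Big(\frac{|\Gamma_n|}{n\,\eps_n^p\,\tau_n^\beta}\Big).
\end{equation}

In case 1) we have $u(z_0)\ne u(z_1)$. Fix $r>0$ so small that the ranges of $u$ on $B(z_0,2r)$ and on $B(z_1,2r)$ are a positive distance apart. A rectifiable curve from $z_0$ to $z_1$ contains an arc that joins the spheres of radius $r$ about these points and avoids both balls $B(z_i,r)$. Applying \eqref{eq:chain} along this arc gives $\liminf\cE(u_n)>0$. Now \eqref{eq:flux} proves the claim.

In case 2) we have $u=g$, $|\Gamma_n|\le C\tau_n^{-d}$, and $\tau_n\le\max\{\gamma_n,\tau_n\}\le2\tau_n$ on $X$. Lemma~\ref{lem:poincare} on the whole of $X$ gives $\liminf\tau_n^\beta\cE(u_n)>0$, because $g$ is not constant. Again \eqref{eq:flux} proves the claim.
\end{proof}

\subsection{The parametric rate}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
Since $\sigma>d/2$, we can fix $\alpha\in(d/2,\sigma)$, and $[g]_\alpha$ is finite because $\Gamma$ is finite. We work on the event \eqref{An}. Let $r=4r_*\le n^{-1/d}(\log n)^C$. Theorems~\ref{thm:wp} and \ref{thm:graph} give
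\begin{equation}\label{eq:parnear}
|u_n-u|\le Cr^\alpha\le Cn^{-1/2}\qquad\text{on }\cX\cap\{\gamma<r\}.
\end{equation}

Condition on one sample point $x$ with $t=\gamma(x)\ge r$. The function $\bar k(x,\cdot)$ is the same in (G) and (N), and it vanishes on $\Gamma$. So $n\cL u(x)$ is a sum of independent variables $\bar k(x,x_j)(u(x)-u(x_j))$. These have mean zero, because $u$ solves (N). By Theorem~\ref{thm:wp} and \eqref{eq:kernel} they are bounded by $Ct^{\alpha-\beta-2-d}$, and they are nonzero with probability at most $Ct^d$. As $nt^d\ge\log n$, Bernstein's inequality and a union bound show that, with probability at least $1-Cn^{-2}$,
\begin{equation}\label{eq:bern}
|\cL u(x)|\le C\gamma(x)^{\alpha-\beta-2-d/2}\sqrt{\frac{\log n}n}\qquad\text{for all }x\in\cX\cap\{\gamma\ge r\}.
\end{equation}

For $t=2^jr\le1$ with $j\ge0$, let $\phi_t$ solve the linear problem $\cL\phi_t=\mathbf 1_{A_t}$ on $\cX\setminus\Gamma$, with $\phi_t=0$ on $\Gamma$. By Lemma~\ref{lem:comp} it exists, is unique and is nonnegative. We have $\nu(A_t)\le Ct^d$ and $\kappa\le t^\sigma$. So \eqref{eq:ibp} and Lemma~\ref{lem:hardy} give
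\[
\cE(\phi_t)=\int_{A_t}\phi_t\,d\nu\le Ct^{d+\sigma/2}\cE(\phi_t)^{1/2},\qquad\text{that is,}\qquad \cE(\phi_t)\le Ct^{2d+\sigma}.
\]
For a vertex $x\in A_t$, the equation, \eqref{eq:kernel} and Lemma~\ref{lem:hardy} yield
\[
\phi_t(x)\le Ct^{\beta+2}+C\fint_{B(x,2h(x))}\phi_t\,d\nu\le Ct^{\beta+2}+C\big(t^\sigma\cE(\phi_t)\big)^{1/2}\le Ct^{\beta+2}.
\]
By Lemma~\ref{lem:comp} the same bound holds on all of $\cX$. Consider the barrier
\[
\Psi=Cn^{-1/2}+C\sqrt{\frac{\log n}n}\,\sum_tt^{\alpha-\beta-2-d/2}\phi_t .
\]
By \eqref{eq:parnear} and \eqref{eq:bern}, $\Psi\ge|u_n-u|$ on $\{\gamma<r\}$ and $\cL\Psi\ge|\cL(u_n-u)|$ on $\{\gamma\ge r\}$. Lemma~\ref{lem:comp} gives $|u_n-u|\le\Psi$ on $\cX$. Finally, $\sum_tt^{\alpha-d/2}\le C$ because $\alpha>d/2$, so $\Psi\le C\sqrt{\log n/n}$.
\end{proof}

\section{Conclusion}

A single weight with $\beta>d-p$ makes $p$-Laplacian learning stable for all labeled sets, including those of mixed or fractional dimension. The exponent $\beta$ need not be adapted to the dimension of $\Gamma$, and it has no upper bound once the problem is posed for continuous solutions. The results also suggest how to choose the parameters. Taking $\beta>d-1$ gives the optimal prediction error for Lipschitz labels, and the truncation should be small enough that $n\delta^p\tau^{p+b}\to0$ while $n(\delta\tau)^d\ge C\log n$.

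Several questions remain. The exponent $c$ in Theorem~\ref{thm:conv} is not optimized. For $\beta\ge d$ we have found the threshold for $\tau$ only up to an arbitrarily small power. We have identified the limit at fixed $\delta$ only for $F=\Gamma$, and Theorem~\ref{thm:par} uses the linearity of the case $p=2$.

\appendix

\section{Point clouds}

The first lemma follows the cell construction of \cite{CGT}.

\begin{lemma}\label{lem:sample}
Let $\cX$ consist of a fixed finite set, possibly empty, and of independent samples from $\mu$, with $n$ points in total. There is $K$, depending on $C_X$, $d$ and the size of the fixed set, with the following property. If $\ell\in(0,1]$ and the number $\theta$ in \eqref{eq:theta} is at most $\frac12$, then $\cX$ is $\theta$-uniform at scale $\ell$ with probability at least $1-n^{-2}$.
\end{lemma}

\begin{proof}
Partition $X$ into the Voronoi cells of a maximal $\theta\ell/2$-separated set. Each cell $Q$ has diameter at most $\theta\ell$ and measure at least $c(\theta\ell)^d$. Thus $n\mu(Q)\theta^2\ge cK\log n$, and there are at most $Cn$ cells. For large $K$, Chernoff's inequality and a union bound give
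\[
\big|\#(\cX\cap Q)-n\mu(Q)\big|\le\tfrac\theta2\,n\mu(Q)\qquad\text{for all cells }Q,
\]
with probability at least $1-n^{-2}$. The measure $\mu$ has no atoms, so we can split each $Q$ into $\#(\cX\cap Q)$ parts of equal measure, each containing one point of $\cX$. Let $T$ send each part to its point.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
In (G) and (N), any $y,y'\in B=B(x,h(x)/8)$ satisfy $|y-y'|\le h(y)/2$. By \eqref{eq:vol},
\begin{equation}\label{eq:small}
\fint_B|v-v_B|^p\,d\nu\le\fint_B\fint_B|v(y)-v(y')|^p\,d\nu\,d\nu\le Ch(x)^p\fint_B|Dv|^p\,d\nu .
\end{equation}
This is the statement under (H2). In (L) the lemma is \eqref{AP}, extended to Sobolev functions by density.

It remains to consider (G) under (H1), where we use a standard discrete convolution. Choose a maximal family of disjoint balls $B(x_i,h_i/100)$, where $h_i=h(x_i)$. Since $h$ is $\frac18$-Lipschitz, the balls $B_i'=B(x_i,h_i/32)$ cover $X$, and the balls $B_i=B(x_i,h_i/8)$ have bounded overlap. Let $\{\varphi_i\}$ be a partition of unity with $\varphi_i$ supported in $B(x_i,h_i/16)$ and $C/h_i$-Lipschitz. Put
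\[
f=\sum_i\varphi_i\,v_{B_i},\qquad G_i=\fint_{B_i}|Dv|^p\,d\nu .
\]
If the support of $\varphi_j$ meets $B_i'$, then $|y-y'|\le h(y)/2$ for all $y\in B_i$ and $y'\in B_j$. As in \eqref{eq:small}, it follows that $|v_{B_i}-v_{B_j}|^p\le Ch_i^pG_i$. Hence
\[
|f-v_{B_i}|^p\le Ch_i^pG_i\quad\text{and}\quad(\Lip f)^p\le CG_i\qquad\text{on }B_i' .
\]
Let $r\ge h(x)/8$. Every $B_i'$ that meets $B(x,Cr)$ has $h_i\le C'r$. For any constant $\lambda$, \eqref{eq:small} and the last display give
\begin{align*}
\int_{B(x,r)}|v-\lambda|^p\,d\nu&\le C\sum_{i:\,B_i'\cap B(x,r)\ne\emptyset}h_i^d\big(|v_{B_i}-\lambda|^p+h_i^pG_i\big)\\
&\le C\int_{B(x,Cr)}|f-\lambda|^p\,d\mu+Cr^p\int_{B(x,Cr)}|Dv|^p\,d\nu .
\end{align*}
Take $\lambda$ to be the $\mu$-average of $f$ over $B(x,Cr)$. By \eqref{AP} and the bound on $\Lip f$, the first term is at most $Cr^p\int_{B(x,\Lambda r)}|Dv|^p\,d\nu$ for a suitable $\Lambda$.
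\end{proof}

\end{document}
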